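\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BPP}{\mathsf{BPP}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title[Average-case complexity of characters]{Average-case complexity of characters of symmetric groups and quantum sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the average-case hardness conjecture on which Bravyi, Gosset, Havl\'\i\v{c}ek and Schatzki based a proposed quantum advantage in sampling from squared characters of the symmetric groups. No choice of the cycle type or of the sample space can repair it: for every cycle type $\nu$ of size $n$ and every $K$, the value $\chi^\lambda(\nu)$ can be found in time polynomial in $n$ and $K$, with an $\NP$ oracle, for all but at most $z_\nu/K$ Young diagrams $\lambda$. Here $z_\nu$ is the order of the centralizer. We also give two classical samplers. The first is exact and runs in polynomial time if $\nu$ has $O(\log n)$ cycles or boundedly many distinct cycle lengths. The second is approximate and covers $o(n^{1/3})$ cycles of comparable lengths.
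\end{abstract}

\maketitle

\section{Introduction}

\subsection{Character distributions}
Let $\nu$ be a cycle type of the symmetric group $S_n$ with $\ell$ cycles, $m_s$ of which have length $s$. We list the lengths in \emph{increasing} order,
$$\nu_1\leq\nu_2\leq\dots\leq\nu_\ell,$$
and we write $z_\nu=\prod_s s^{m_s}m_s!$. For a Young diagram $\lambda$ with $n$ boxes, $\chi^\lambda(\nu)$ denotes the value of the (unnormalized) irreducible character. These values are integers, and by the orthogonality relations
$$P_\nu(\lambda)=\frac{\chi^\lambda(\nu)^2}{z_\nu}$$
is a probability distribution on the $p(n)$ diagrams with $n$ boxes. In all algorithms below the partitions are given in unary.

\subsection{History of the problem}
A single character value is hard to compute in the worst case \cite{Hepler,IPP}. Nevertheless Bravyi, Gosset, Havl\'\i\v{c}ek and Schatzki \cite{BGHS} showed that a quantum computer can sample from $P_\nu$ in polynomial time, and they proposed this task as a candidate for a quantum advantage.

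Their evidence is the following \emph{granularity argument}; we follow the account in \cite[Sections 1.1 and 6.1]{RZ}. All probabilities $P_\nu(\lambda)$ are multiples of $1/z_\nu$. Assume that $z_\nu\leq p(n)$, which is the case if $\ell\leq A\sqrt n/\log n$ for a suitable constant $A$. Then a classical sampler with $\ell_1$ error $\varepsilon$, combined with Stockmeyer's approximate counting \cite{Stockmeyer}, gives a $\BPP^{\NP}$ algorithm which finds $P_\nu(\lambda)$ \emph{exactly} for a fraction $1-20\varepsilon$ of all diagrams. The \emph{average-case hardness conjecture} says that, for suitable $\nu$ in this range, the latter task is too hard for such an algorithm unless the polynomial hierarchy collapses. The same argument applies to the dual problem, in which $\lambda$ is given and a permutation $\pi$ is sampled with probability $\chi^\lambda(\pi)^2/n!$. There one needs hardness for a uniformly random $\pi$.

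On the classical side, the algorithm of \cite{BGHS} computes characters in time $n^{O(\ell)}$. This is quasipolynomial for a random permutation, and for that reason the dual problem was regarded as less promising. Rathore and Zhou \cite{RZ} recently simplified the quantum algorithm and gave classical samplers for the cycle types $(s^m,r_1,\dots,r_b)$, with running time $n^{4b+O(1)}$. They also observed that the conjecture can hold only if $p(n)/z_\nu$ is polynomially bounded. The conjecture itself remained open.

\subsection{The main result}
The granularity argument makes sense for any set $\Omega$ of diagrams with $|\Omega|\geq z_\nu$ in place of the set of all diagrams. We show that its conclusion holds for every $\nu$ and every such $\Omega$, with no sampler at hand.

\begin{theorem}\label{theo:main}
There is a deterministic algorithm with an $\NP$ oracle which, given $\lambda,\nu\vdash n$ and an integer $K\geq1$, runs in time polynomial in $n$ and $K$ and either outputs $\chi^\lambda(\nu)$ or gives up. For every $\nu$ and $K$ it gives up on at most $z_\nu/K$ diagrams $\lambda$.
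\end{theorem}

Thus if $|\Omega|\geq z_\nu/n^{O(1)}$, then $P_\nu(\lambda)$ can be computed in the second level of the polynomial hierarchy for all but an arbitrary inverse polynomial fraction of $\lambda\in\Omega$. In particular, if that task were $\#\mathsf P$-hard then the hierarchy would collapse. So the two hypotheses of the granularity argument are incompatible.

For the sample spaces considered in \cite{BGHS} not even the oracle is needed.

\begin{theorem}\label{theo:uniform}\
\begin{enumerate}
\item Let $C>0$ be fixed. If $z_\nu\leq e^{C\sqrt n}$, in particular if $z_\nu\leq p(n)$, then the number of diagrams with $\chi^\lambda(\nu)\neq0$ is at most
$$\exp O\left(\frac{\sqrt n\,\log\log n}{\log n}\right)=p(n)^{o(1)}.$$
\item There is a deterministic algorithm computing $\chi^\lambda(\pi)$ whose expected running time, for any $\lambda$ and a uniformly random $\pi\in S_n$, is polynomial in $n$.
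\end{enumerate}
\end{theorem}

The first part is elementary. By itself it would only suggest shrinking $\Omega$, for example to the diagrams with a short diagonal. Theorem \ref{theo:main} rules out all modifications of this kind.

\subsection{Classical samplers}
We define
$$D(\nu)=\prod_s(m_s+1)\leq2^\ell,\qquad \kappa(\nu)=\sum_{i=1}^\ell\frac{i-1}{\nu_i}.$$

\begin{theorem}\label{theo:exact}
One can sample exactly from $P_\nu$ on a classical computer in expected time $D(\nu)^2\,n^{O(1)}$.
\end{theorem}

For the cycle types $(s^m,r_1,\dots,r_b)$ this replaces $n^{4b+O(1)}$ by $4^b n^{O(1)}$. The running time is also polynomial if $\ell=O(\log n)$, or if the number of distinct cycle lengths is bounded, whatever their multiplicities are.

\begin{theorem}\label{theo:dilute}
There is a classical polynomial-time sampler whose output is within total variation distance $13\,\kappa(\nu)$ of $P_\nu$.
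\end{theorem}

If all cycles have length at least $cn/\ell$ then $\kappa(\nu)\leq\ell^3/(2cn)$. Hence for such cycle types the error tends to zero as long as $\ell=o(n^{1/3})$. We do not obtain an efficient sampler for all $\nu$; see Section \ref{subsec:concluding}.

\subsection{Young diagrams}
We denote by $d(\lambda)$ the number of diagonal boxes of $\lambda$. The diagram is determined by its Frobenius coordinates, which are a set of $d(\lambda)$ arms and a set of $d(\lambda)$ legs.

For $0\leq j\leq\ell$ we put $\nu^{(j)}=(\nu_1,\dots,\nu_j)$, $n_j=\nu_1+\dots+\nu_j$ and $z_j=z_{\nu^{(j)}}$. A \emph{$j$-chain} is a sequence of diagrams
$$\lambda^{(j)}\subset\lambda^{(j+1)}\subset\dots\subset\lambda^{(\ell)},\qquad|\lambda^{(j)}|=n_j,$$
in which each $\lambda^{(i)}/\lambda^{(i-1)}$ is a rim hook of length $\nu_i$. The Murnaghan--Nakayama rule \cite[Chapter I.7]{Macdonald} states that
\begin{equation}\label{eq:MN}
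\chi^\lambda(\nu)=\sum\pm\,\chi^{\lambda^{(j)}}(\nu^{(j)}),
\end{equation}
where the sum runs over the $j$-chains ending at $\lambda$, and the sign is $-1$ to the power of the total height of the rim hooks. A rim hook contains at most one diagonal box, therefore
\begin{equation}\label{eq:durfee}
\chi^\mu(\nu^{(j)})\neq0\implies d(\mu)\leq j.
\end{equation}

\subsection{The main tool: an inclusion--exclusion formula}
For $t=(t_1,t_2,\dots)$ we define $h_r(t)$ by $\sum_rh_r(t)q^r=\exp\sum_st_sq^s$, with $h_r=0$ for $r<0$. The Jacobi--Trudi and Frobenius formulas \cite[I.3, I.7]{Macdonald} read
\begin{equation}\label{eq:frobenius}
s_\lambda(t):=\det\big(h_{\lambda_i-i+j}(t)\big)=\sum_{\rho\vdash|\lambda|}\chi^\lambda(\rho)\prod_s\frac{t_s^{m_s(\rho)}}{m_s(\rho)!}.
\end{equation}
The short cycles of $\nu$ will be treated by the following formula, which is modelled on Ryser's formula for the permanent \cite{Ryser}.

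\begin{proposition}\label{prop:formula}
For any $\lambda,\nu\vdash n$
\begin{equation}\label{eq:formula}
\chi^\lambda(\nu)=\sum_t c_\nu(t)\,s_\lambda(t),\qquad c_\nu(t)=\prod_s(-1)^{m_s-t_s}\binom{m_s}{t_s},
\end{equation}
where $t$ runs over the $D(\nu)$ integer sequences with $0\leq t_s\leq m_s$. In particular $\chi^\lambda(\nu)$ can be computed in time $D(\nu)\,n^{O(1)}$.
\end{proposition}

\begin{example}
Let $\nu=(1,2)$ and $\lambda=(1,1,1)$. Then $s_\lambda=\frac16t_1^3-t_1t_2+t_3$. Only $t_1$ and $t_2$ take nonzero values, and
$$\chi^\lambda(\nu)=s_\lambda(1,1)-s_\lambda(1,0)-s_\lambda(0,1)+s_\lambda(0,0)=-\tfrac56-\tfrac16=-1.$$
\end{example}

\subsection{Overview of the paper}
Section \ref{sec:formula} contains the proofs of Proposition \ref{prop:formula} and Theorem \ref{theo:exact}. Section \ref{sec:long} deals with long cycles and proves Theorem \ref{theo:dilute}. In Section \ref{sec:technical} we count diagrams and chains, and we select the place at which the cycles of $\nu$ are divided into short and long ones. Theorems \ref{theo:main} and \ref{theo:uniform} are deduced in Section \ref{sec:average}.

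\section{The inclusion--exclusion formula}\label{sec:formula}

\subsection{Characters as finite differences}
\begin{proof}[Proof of Proposition \ref{prop:formula}]
The sum $\sum_{u=0}^m(-1)^{m-u}\binom mu u^r$ vanishes for $r<m$ and equals $m!$ for $r=m$. Substitute \eqref{eq:frobenius} into the right-hand side of \eqref{eq:formula}. A cycle type $\rho$ can contribute only if $m_s(\rho)\geq m_s$ for every $s$. Since $\rho$ and $\nu$ have the same size, this forces $\rho=\nu$, and the contribution of $\nu$ is $\chi^\lambda(\nu)$.

For the sequences $t$ in question and $r\leq2n$, the numbers $r!\,h_r(t)$ are integers of polynomial length. They can be found from the recursion $rh_r=\sum_s s\,t_sh_{r-s}$. Hence each determinant $s_\lambda(t)$ is computed in polynomial time.
\end{proof}

\subsection{Marginal probabilities}
We encode a diagram which fits into the $n\times n$ square by the set
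$$X(\lambda)=\{\lambda_i+n-i:1\leq i\leq n\}\subset\{0,\dots,2n-1\}.$$
Every $n$-element subset arises exactly once, and the sum of the elements of $X(\lambda)$ is $|\lambda|+\binom n2$. The next lemma combines Proposition \ref{prop:formula} with the determinantal structure familiar from Schur measures \cite{Okounkov}.

\begin{lemma}\label{lem:marginal}
For disjoint sets $U,V\subset\{0,\dots,2n-1\}$ the probability
$$P_\nu\{\lambda:U\subset X(\lambda),\ V\cap X(\lambda)=\emptyset\}$$
can be computed exactly in time $D(\nu)^2n^{O(1)}$.
\end{lemma}

\begin{proof}
Consider the matrix $M(t)=\big(h_{x-c}(t)\big)$ with rows $0\leq x<2n$ and columns $0\leq c<n$. By \eqref{eq:frobenius} its maximal minor on the rows $X(\lambda)$ is $s_\lambda(t)$. Put $e_x=yq^x$ for $x\in U$, put $e_x=0$ for $x\in V$, and $e_x=q^x$ otherwise. The Cauchy--Binet formula gives
$$\det\big(M(t)^{T}\diag(e_x)\,M(t')\big)=\sum_\lambda s_\lambda(t)s_\lambda(t')\prod_{x\in X(\lambda)}e_x.$$
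Let $F(t,t')$ be the coefficient of $y^{|U|}q^{n+\binom n2}$ in this polynomial. It is the sum of $s_\lambda(t)s_\lambda(t')$ over the diagrams with $n$ boxes which belong to our event. The degrees in $y$ and $q$ are at most $n$ and $2n^2$, so $F(t,t')$ can be found by interpolation in polynomial time. By Proposition \ref{prop:formula} the required probability equals
\[\frac1{z_\nu}\sum_{t,t'}c_\nu(t)\,c_\nu(t')\,F(t,t').\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:exact}]
For $x=0,1,\dots,2n-1$ in turn we decide whether $x\in X(\lambda)$, according to the conditional probability given the earlier decisions. Lemma \ref{lem:marginal} provides this probability as a fraction of polynomial length. A coin with such a bias can be simulated with fair coins in expected polynomial time.
\end{proof}

\section{Cycle types with long cycles}\label{sec:long}

\subsection{Independent hooks}
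The sampler of Theorem \ref{theo:dilute} ignores all interactions between the cycles. It chooses independent uniformly distributed integers $a_i\in\{0,\dots,\nu_i-1\}$ for $1\leq i\leq\ell$, and it sets $b_i=\nu_i-1-a_i$. If the $a_i$ are distinct and the $b_i$ are distinct, it outputs the diagram $\lambda(a)$ with arms $\{a_i\}$ and legs $\{b_i\}$. Otherwise it outputs the one-row diagram.

A permutation $\sigma\in S_\ell$ is called \emph{admissible} for $a=(a_1,\dots,a_\ell)$ if the multiset of the numbers $a_i+b_{\sigma(i)}+1$ is equal to $\nu$. The identity is always admissible. We say that $a$ is \emph{good} if the $a_i$ are distinct, the $b_i$ are distinct, and no other permutation is admissible.

\begin{lemma}\label{lem:good}
If $a$ is good then $|\chi^{\lambda(a)}(\nu)|=\prod_sm_s!$, and at most $\prod_sm_s!$ vectors $a'$ satisfy $\lambda(a')=\lambda(a)$.
\end{lemma}

\begin{proof}
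Giambelli's formula \cite[I.3, Example 9]{Macdonald} says that
$$s_{\lambda(a)}=\pm\det\big(s_{(a_i|b_j)}\big)_{1\leq i,j\leq\ell},$$
where $(a_i|b_j)$ is the hook with arm $a_i$ and leg $b_j$. As a polynomial in $t$, the entry $s_{(a_i|b_j)}$ has no constant term, and its linear part is $(-1)^{b_j}t_{a_i+b_j+1}$. Consequently the coefficient of $t_{\nu_1}\cdots t_{\nu_\ell}$ in the determinant is, up to a global sign, the sum of $\sgn\sigma$ over the admissible $\sigma$. For a good $a$ this coefficient is $\pm1$, and \eqref{eq:frobenius} gives the first claim.

A vector $a'$ with $\lambda(a')=\lambda(a)$ matches the arms of this diagram with its legs so that the hook lengths form $\nu$. Since $a$ is good, there is only one such matching. Thus $a'$ differs from $a$ by a permutation of indices which preserves the lengths $\nu_i$.
\end{proof}

\subsection{Competing matchings}
For $\sigma\in S_\ell$ let $N(\sigma)$ be the set of the elements which are not the smallest in their cycle. A permutation is built by inserting $1,2,\dots,\ell$ in turn, each either as a new cycle or right after one of the earlier elements. This shows that
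\begin{equation}\label{eq:jucys}
\sum_{\sigma\in S_\ell}\ \prod_{i\in N(\sigma)}x_i=\prod_{i=1}^\ell\big(1+(i-1)x_i\big).
\end{equation}
It is a weighted form of the identity of Jucys \cite{Jucys}. We compare its right-hand side with an exponential, as was done in the unweighted case by F\'eray and \'Sniady \cite[Section 4]{FS}.

\begin{lemma}\label{lem:bad}
The vector $a$ fails to be good with probability at most $13\,\kappa(\nu)$.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(\nu)$. We may assume that $\kappa\leq1/13$. For $i<j$ each of the events $a_i=a_j$ and $b_i=b_j$ has probability at most $1/\nu_j$. Together these events contribute at most $2\kappa$.

Fix $\sigma$ with $|N(\sigma)|=d\geq1$. Its support has at most $2d$ elements. A fixed point $i$ has $a_i+b_{\sigma(i)}+1=\nu_i$. Hence if $\sigma$ is admissible then, for every $i\in\supp\sigma$, the number
$$a_i+b_{\sigma(i)}+1=a_i+\nu_{\sigma(i)}-a_{\sigma(i)}$$
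belongs to $\{\nu_u:u\in\supp\sigma\}$. Once $a_i$ is known, this leaves at most $2d$ values for $a_{\sigma(i)}$. We reveal the variables along each cycle of $\sigma$, beginning with its smallest element. It follows that $\sigma$ is admissible with probability at most $\prod_{i\in N(\sigma)}(2d/\nu_i)$.

By \eqref{eq:jucys}, the sum of $\prod_{i\in N(\sigma)}\nu_i^{-1}$ over all $\sigma$ with $|N(\sigma)|=d$ is the $d$-th elementary symmetric function of the numbers $(i-1)/\nu_i$. This is at most $\kappa^d/d!$. Therefore some $\sigma$ other than the identity is admissible with probability at most
\[\sum_{d\geq1}\frac{(2d\kappa)^d}{d!}\leq\sum_{d\geq1}(2e\kappa)^d\leq4e\kappa\leq11\kappa.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:dilute}]
Let $Q(\lambda)$ be the probability that $a$ is good and $\lambda(a)=\lambda$. If $Q(\lambda)>0$ then Lemma \ref{lem:good} gives
$$Q(\lambda)\leq\frac{\prod_sm_s!}{\prod_i\nu_i}=\frac{(\prod_sm_s!)^2}{z_\nu}=P_\nu(\lambda).$$
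So both $P_\nu$ and the output distribution dominate $Q$. By Lemma \ref{lem:bad} the total mass of $Q$ is at least $1-13\kappa(\nu)$.
\end{proof}

\section{Technical estimates}\label{sec:technical}

\subsection{Estimates for the number of diagrams and chains}

\begin{lemma}\label{lem:diagrams}
For $j\geq1$, the number of diagrams $\mu$ with $m$ boxes and $d(\mu)\leq j$ is at most
$$\left[e^2\left(1+\frac m{j^2}\right)\right]^{2j}.$$
\end{lemma}

\begin{proof}
Such a diagram is determined by the lengths of its first $j$ rows and of its first $j$ columns. Each of these two lists is a partition of size at most $m$ with at most $j$ parts. Adding $(j,j-1,\dots,1)$ to it produces $j$ distinct positive integers with sum at most $m+j^2$. There are $\binom{m+j^2}j$ ordered $j$-tuples of positive integers with such a sum. Hence each list has at most
$$\frac{(m+j^2)^j}{(j!)^2}\leq\left[\frac{e^2(m+j^2)}{j^2}\right]^j$$
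possible values.
\end{proof}

\begin{lemma}\label{lem:chains}
The number of $j$-chains which start at a given diagram is at most $\prod_{i>j}(\nu_i+i)$.
\end{lemma}

\begin{proof}
Represent a diagram $\mu$ by beads placed on the integers $\mu_1-1,\mu_2-2,\dots$. Adding a rim hook of length $k$ amounts to moving a bead from a position $x$ to an empty position $x+k$, and removing one is the opposite move \cite[Section 2.7]{JK}. In each residue class modulo $k$, the positions far to the left are occupied and those far to the right are empty. So in each class there is exactly one more way of adding a rim hook than of removing one.

If $\mu$ has $r$ removable rim hooks of length $k$, then the corresponding moves involve distinct beads and distinct empty positions. They can all be made simultaneously, whence $rk\leq|\mu|$. Thus at most $k+|\mu|/k$ rim hooks of length $k$ can be added to $\mu$. At the step from $\lambda^{(i-1)}$ to $\lambda^{(i)}$ we have $k=\nu_i$ and $|\mu|=n_{i-1}\leq(i-1)\nu_i$.
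\end{proof}

\subsection{Estimates for the centralizer}
Appending a cycle of length $s$ multiplies the order of the centralizer by at least $s$. Therefore
\begin{equation}\label{eq:append}
z_{j'}\geq z_j\prod_{j<i\leq j'}\nu_i\qquad\text{for }j\leq j'.
\end{equation}
We write $H_k=1+\frac12+\dots+\frac1k$.

\begin{lemma}\label{lem:centralizer}
If a cycle type $\rho$ has $j$ cycles, all of length at most $k$, then $z_\rho\geq j!/H_k^{\,j}$.
\end{lemma}

\begin{proof}
The number $j!/z_\rho$ is one of the terms in the multinomial expansion of $H_k^{\,j}$.
\end{proof}

\subsection{The choice of the cut}
We fix the constant $C_0=2^{35}$ and put $B=(3n)^{C_0}$. Let $J$ be the largest index with $\nu_J\leq J$, or $J=0$ if there is none. We define
$$w_i=\begin{cases}i&\text{if }i\leq J,\\ \nu_i&\text{if }i>J,\end{cases}\qquad\qquad\theta_i=\frac{i^2}{w_i}.$$
Notice that $w_i\geq i$, so that $\theta_i\leq i$. Notice also that $w_i\geq\nu_i$ for $i\geq J$.

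An index $i\geq1$ is called \emph{dense} if $i\geq J$ and $\theta_i\geq C_0$. If there are dense indices, the \emph{cut} of $\nu$ is the smallest dense index $j$ at which $j\theta_j$ attains its maximum over the dense indices. Otherwise the cut is $j=J$. In the latter case $j<C_0$, because $\theta_J=J$ whenever $J\geq1$. Clearly the cut can be found in polynomial time.

The next two propositions say that after the cut there are not many more chains than $z_\nu$ suggests, while before a dense cut there are far fewer diagrams.

\begin{proposition}\label{prop:after}
If $j$ is the cut of $\nu$, then the number of $j$-chains which start at a given diagram is at most $3^jB\,z_\nu/z_j$.
\end{proposition}

\begin{proof}
For $i>j$ we have $w_i=\nu_i$, and so $i/\nu_i=\theta_i/i$. By Lemma \ref{lem:chains} and \eqref{eq:append}, the number in question is at most
$$\frac{z_\nu}{z_j}\prod_{i>j}\left(1+\frac{\theta_i}i\right)\leq\frac{z_\nu}{z_j}\exp\sum_{i>j}\frac{\theta_i}i.$$
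The indices which are not dense contribute at most $C_0H_n\leq\log B$ to the last sum. A dense index $i$ satisfies $i\theta_i\leq j\theta_j\leq j^2$. Hence the dense indices contribute at most $\sum_{i>j}j^2/i^2\leq j$.
\end{proof}

\begin{proposition}\label{prop:before}
If the cut $j$ is dense, then the number of diagrams $\mu$ with $n_j$ boxes and $d(\mu)\leq j$ is at most $9^{-j}z_j$.
\end{proposition}

\begin{proof}
Write $w=w_j$ and $\theta=\theta_j=j^2/w$. We first check that
\begin{equation}\label{eq:record}
i\theta_i\leq j\theta\qquad\text{for }1\leq i\leq j.
\end{equation}
For a dense $i$ this is the definition of the cut. If $i\geq J$ is not dense, then $i\theta_i<iC_0\leq j\theta$. If $i<J$, then $i\theta_i=i^2<J\theta_J$, and one of the two previous cases applies to $J$.

Inequality \eqref{eq:record} means that $w_i\geq w\,(i/j)^3$. Since $j!\geq(j/e)^j$, we obtain
\begin{equation}\label{eq:product}
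w_1w_2\cdots w_j\geq(w/e^3)^j.
\end{equation}

Suppose that $J\geq1$. All cycles of $\nu^{(J)}$ have length at most $J$. So Lemma \ref{lem:centralizer} and \eqref{eq:append} give
$$z_j\geq H_J^{-J}\,w_1w_2\cdots w_j.$$
By \eqref{eq:record} we have $J^2\leq j\theta$, whence $\log J\leq\log\theta+j/J$. As $H_J\leq2\sqrt J$, $J\leq j$ and $\theta\geq1$, it follows that
$$J\log H_J\leq J\log2+\frac J2\log J\leq j\log2+\frac j2\log\theta+\frac j2.$$
Together with \eqref{eq:product} this shows that
\begin{equation}\label{eq:zlower}
z_j\geq\left(\frac w{2e^{7/2}\sqrt\theta}\right)^j.
\end{equation}
If $J=0$ then $z_j\geq w_1\cdots w_j$, and \eqref{eq:zlower} follows directly from \eqref{eq:product}.

On the other hand $n_j\leq jw$ and $j\leq w$, so $1+n_j/j^2\leq2w/j$. By Lemma \ref{lem:diagrams} the number of diagrams under consideration is at most
$$\left(\frac{2e^2w}j\right)^{2j}=\left(\frac{4e^4w}\theta\right)^j\leq\left(\frac{8e^{15/2}}{\sqrt\theta}\right)^jz_j.$$
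It remains to note that $8e^{15/2}<15000$, while $\sqrt\theta\geq\sqrt{C_0}>180000$.
\end{proof}

\section{Characters on average}\label{sec:average}

\subsection{Arbitrary sample spaces: proof of Theorem \ref{theo:main}}

\begin{proof}[Proof of Theorem \ref{theo:main}]
The algorithm finds the cut $j$ of $\nu$ and compares $3^j$ with $BK$. Recall that $B$ is a fixed polynomial in $n$.

\emph{Case 1: $3^j>BK$.} Then $j>C_0$, so the cut is dense. We ask the oracle whether there is a $j$-chain ending at $\lambda$ with $d(\lambda^{(j)})\leq j$. This is an $\NP$ question. If there is none, we output $0$, which is correct by \eqref{eq:MN} and \eqref{eq:durfee}. Otherwise we give up.

By Propositions \ref{prop:after} and \ref{prop:before}, the total number of $j$-chains with $d(\lambda^{(j)})\leq j$ is at most
\begin{equation}\label{eq:support}
9^{-j}z_j\cdot3^jB\,\frac{z_\nu}{z_j}=\frac B{3^j}\,z_\nu.
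\end{equation}
This is less than $z_\nu/K$, and it bounds the number of diagrams on which we give up.

\emph{Case 2: $3^j\leq BK$.} Call a $j$-chain \emph{active} if $\chi^{\lambda^{(j)}}(\nu^{(j)})\neq0$. Since $D(\nu^{(j)})\leq2^j\leq BK$, Proposition \ref{prop:formula} evaluates this character in time polynomial in $n$ and $K$. Hence the following question, padded to the length $BK$, is in $\NP$: is there an active chain which ends at $\lambda$, is not on a given list, and has a binary code beginning with a given string?

With this oracle we list the active chains ending at $\lambda$ one after another. If we find more than $B^2K^2$ of them, we give up. Otherwise we have all the nonzero terms of \eqref{eq:MN}, and we output their sum. The running time is polynomial in $n$ and $K$.

The numbers $\chi^\mu(\nu^{(j)})$ are integers whose squares add up to $z_j$, so at most $z_j$ of them are nonzero. By Proposition \ref{prop:after}, the total number of active chains is therefore at most
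$$z_j\cdot3^jB\,\frac{z_\nu}{z_j}\leq B^2K\,z_\nu.$$
Thus at most $z_\nu/K$ diagrams are the end of more than $B^2K^2$ active chains.
\end{proof}

\subsection{Uniform sample spaces: proof of Theorem \ref{theo:uniform}}

\begin{proof}[Proof of Theorem \ref{theo:uniform}]
We may assume in the first part that $n$ is large. Lemma \ref{lem:centralizer} gives $z_\nu\geq\big(\ell/(eH_n)\big)^\ell$. If $\ell\geq n^{1/3}$, the right-hand side is at least $n^{\ell/4}$. So $z_\nu\leq e^{C\sqrt n}$ implies that
$$\ell\leq j:=\left\lceil\frac{4C\sqrt n}{\log n}\right\rceil.$$
By \eqref{eq:durfee} the character vanishes unless $d(\lambda)\leq j$. Since $n/j^2=O(\log^2n)$, Lemma \ref{lem:diagrams} yields the stated bound. The comparisons with $p(n)$ follow from the Hardy--Ramanujan formula $\log p(n)\sim\pi\sqrt{2n/3}$.

For the second part we use Proposition \ref{prop:formula}, whose running time is at most $2^\ell n^{O(1)}$. For a uniformly random permutation the mean of $2^\ell$ is $2\cdot3\cdots(n+1)/n!=n+1$.
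\end{proof}

\subsection{The number of nonzero entries in a column}
A column of the character table has at most $z_\nu$ nonzero entries. The granularity argument can have any content only when this bound is attained up to a polynomial factor. Our estimates locate the transition at $\nu_i\asymp i^2$.

\begin{corollary}
Let $S(\nu)$ be the number of diagrams with $\chi^\lambda(\nu)\neq0$.
\begin{enumerate}
\item If the cycles of $\nu$ have distinct lengths, then $S(\nu)\geq(1-13\kappa(\nu))\,z_\nu$.
\item If $\nu_i\leq i^2/C_0$ for some $i\geq C_0$, then $S(\nu)\leq(3n)^{C_0}\,3^{-\sqrt i}\,z_\nu$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case there are $z_\nu$ vectors $a$. By Lemma \ref{lem:good} the good ones give distinct diagrams on which the character is $\pm1$, so Lemma \ref{lem:bad} applies.

In the second case the index $i'=\max(i,J)$ is dense. Indeed, if $i>J$ then $\theta_i=i^2/\nu_i\geq C_0$, and otherwise $\theta_J=J\geq C_0$. Hence the cut $j$ is dense, and $j^2\geq j\theta_j\geq i'\theta_{i'}\geq i$. By \eqref{eq:MN} and \eqref{eq:durfee}, $S(\nu)$ is bounded by \eqref{eq:support}.
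\end{proof}

In particular, Theorem \ref{theo:main} cannot be obtained by always answering zero.

\subsection{Concluding remarks}\label{subsec:concluding}
For cycles of comparable lengths the picture is now as follows. If $\ell=o(n^{1/3})$, then $P_\nu$ can be sampled classically with vanishing error. If $\ell$ exceeds a large multiple of $n^{1/3}$, then the character vanishes on almost all of any sample space to which the granularity argument applies. In the window between these ranges, as everywhere else, Theorem \ref{theo:main} applies. Its exponent is enormous and we have not tried to reduce it, since the size of the exponent plays no role in the consequences for the polynomial hierarchy.

We stress that we have refuted the conjectured evidence for a quantum advantage, and not the advantage itself. For a general cycle type with many more than $n^{1/3}$ cycles we know no efficient classical sampler. If none exists, this cannot be shown by the granularity argument.

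\end{document}
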